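\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\smallskip\noindent{\bf Proof of #1.}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\bf ASYMPTOTICS FOR THE SMALLEST MULTIPLICATIVE BASES\\ OF EVERY ORDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G_h(n)$ be the least size of a multiplicative basis of order $h$ for $\{1,\dots,n\}$. We give an asymptotic formula for $G_h(n)-\pi(n)$ in the whole range of $h$ and $n$ in which this difference tends to infinity. For fixed $h$ it is $(c_h+o(1))n^{2/(h+1)}/\log^2n$, as asked by Pach and S\'andor, and $c_h=\frac{\pi e}{4}h+O(\log h)$. We also obtain asymptotic formulas for the largest set in which no element divides the product of $h$ others.
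\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$, and $h\ge2$ is always an integer. A set $B\subseteq\mathbb{Z}^+$ is a multiplicative basis of order $h$ for $[n]$ if $[n]\subseteq B^h$, where $B^h$ is the set of products of $h$ not necessarily distinct elements of $B$. Let $G_h(n)$ be the least size of such a set. A basis contains $1$ and the primes up to $n$, so the quantity of interest is $G_h(n)-\pi(n)$. It is measured in terms of
$$s=\frac{n^{1/(h+1)}}{\log n}.$$
Chan \cite{chan} obtained the upper bound $O(h^2s^2)$, and Pach and S\'andor \cite{ps} found the order of magnitude when $h$ is not too large.

\begin{theorem}[Pach and S\'andor]
If $h\le\sqrt{\frac{\log n}{12\log\log n}}$, then
$$0.5\,hs^2\le G_h(n)-\pi(n)\le150.4\,hs^2.$$
\end{theorem}

They asked \cite[Problem 1]{ps} whether $G_h(n)-\pi(n)\sim c_hs^2$ for each fixed $h$, and for the value of $c_h$. For $h=2$, recent work of Chojecki \cite{cho} gives $c_2=27/2$. Our first result shows that $c_h$ exists for every $h$, and gives a formula from which it can be computed to any accuracy.

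Let $\mathcal S_N$ be the family of $(h+1)$-element sets of positive integers with product at most $N^{h+1}$. Let $\tau_h(N)$ be the least size of a collection of pairs such that every member of $\mathcal S_N$ contains one of them.

\begin{theorem}\label{Gfix}
For every fixed $h\ge2$ we have $G_h(n)=\pi(n)+(c_h+o(1))s^2$, where
$$c_h=(h+1)^2\lim_{N\to\infty}\frac{\tau_h(N)}{N^2}>0.$$
Moreover, $0\le c_h/(h+1)^2-\tau_h(N)/N^2\ll N^{-1/h}$, with an absolute implied constant.
\end{theorem}

Our main result allows $h$ to grow with $n$, and here the main term is explicit. Put
$$\vartheta(t)=t+\sum_{m=1}^\infty\frac{1-e^{-tm(m+1)/2}}{m(m+1)},\qquad
\Psi(s)=\max_{t>0}\frac{1+\log(s\vartheta(t))}{t}.$$
We shall see that $\Psi(s)=\frac{\pi e}{4}s^2+O(s)$, and that $\Psi(s)\sim s$ as $s\to0$.

\begin{theorem}\label{Ggrow}
There is an absolute constant $C$ such that, uniformly for $C\le h\le(\log n)/C$,
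$$G_h(n)=\pi(n)+(1+O(\eps))\,h\Psi(s),\qquad\text{where }\ \eps=\frac{\log h}{h}+\frac{h}{\log n}.$$
\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] We have $c_h=\frac{\pi e}{4}h+O(\log h)$.
\item[(ii)] As $n^{1/h}\to\infty$, uniformly in $h\ge2$, we have $G_h(n)-\pi(n)\sim\frac{4c_h}{\pi e}\Psi(s)$.
\item[(iii)] For all $h\ge2$ and $n\ge2^{h+1}$ we have $G_h(n)-\pi(n)\asymp h(s+s^2)$, with absolute implied constants.
\end{itemize}
\end{corollary}

For $n<2^{h+1}$ trivially $G_h(n)=\pi(n)+1$. So (iii) shows that $G_h(n)-\pi(n)$ is bounded when $n^{1/h}$ is bounded, and the range in (ii) is the full one.

The same methods apply to a problem of Erd\H os \cite{erd}. A set $A$ has property $\mathcal P_h$ if $a\nmid a_1\cdots a_h$ whenever $a,a_1,\dots,a_h\in A$ are distinct. Let $F_h(n)$ be the largest size of such a set $A\subseteq[n]$. After work of Erd\H os \cite{erd}, of Chan, Gy\H ori and S\'ark\"ozy \cite{cgs}, and of Chan \cite{chan}, it was shown in \cite{ps} that $0.2s^2\le F_h(n)-\pi(n)\le379.2s^2$ in the range of Theorem 1. Problem 2 of \cite{ps} asks for an asymptotic formula. Chojecki \cite{cho} obtained one for $h=2$, with the constant $27/2$, in the variant where $a_1=a_2$ is allowed.

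For general $h$ the constant comes from the linear relaxation of $\tau_h(N)$. Let $\tau_h^*(N)$ be the least total weight of a nonnegative weighting of pairs in which the pairs inside each member of $\mathcal S_N$ have total weight at least $1$.

\begin{theorem}\label{Ffix}
For every fixed $h\ge2$ we have $F_h(n)=\pi(n)+(d_h+o(1))s^2$, where
$d_h=(h+1)^2\lim_{N\to\infty}\tau^*_h(N)/N^2$.
\end{theorem}

For growing $h$ there is an abrupt transition at $s\asymp h$, that is, near $h=\frac{\log n}{2\log\log n}$.

\begin{theorem}\label{Fgrow}
There is an absolute constant $C$ such that the following hold uniformly for $C\le h\le(\log n)/C$, with $\eps$ as in Theorem~\ref{Ggrow}.
\begin{itemize}
\item[(i)] If $s\ge h$, then $F_h(n)=\pi(n)+\big(1+O(\eps+h/s)\big)e^2s^2$.
\item[(ii)] If $s\le h/C$, then $F_h(n)=\pi(n)+\big(1+O(\eps+\sqrt{s/h})\big)es+O(1)$.
\end{itemize}
In particular, $d_h=e^2+O((\log h)/h)$.
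\end{theorem}

An extension of Chojecki's theorem to fixed $h$, with constants tending to $e^2$, may already have been proposed in the online discussion of Erd\H os Problem 793. We have not been able to confirm this, and we claim no priority for Theorem~\ref{Ffix} or for the limit of $d_h$. We do not obtain closed forms for $c_h$ and $d_h$ when $h\ge3$, nor an asymptotic formula for $F_h(n)-\pi(n)$ when $s\asymp h$.

Section 2 contains the basic reductions and the proofs of Theorems~\ref{Gfix} and~\ref{Ffix}. Theorems~\ref{Ggrow} and~\ref{Fgrow} and Corollary~\ref{cor} are proved in Section 3.

\section{Fixed order}

In the rest of the paper we use the notation
$$k=h+1,\qquad y=n^{1/k},\qquad M=\frac{y}{\log y}=ks.$$
The first three lemmas hold for all $h$ and $n$. The first two are the reductions behind the lower bounds of \cite{ps}, except that we allow loops.

\begin{lemma}\label{graph}
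There is a graph on the primes, with loops allowed and with at most $G_h(n)-\pi(n)$ edges, having the following property. If $p_1,\dots,p_k$ are primes, not necessarily distinct, and $p_1\cdots p_k\le n$, then $p_ip_j$ is an edge for some $i\ne j$.
\end{lemma}

\pf{Lemma \ref{graph}} For each composite element $b$ of a smallest basis, choose primes $p,q$ with $pq\mid b$ and join them. When $p_1\cdots p_k$ is written as a product of $k-1$ basis elements, one of these is composite. \fin

A family of sets is \emph{linear} if any two of its members share at most one element.

\begin{lemma}\label{linear}
Let $\mathcal L$ be a linear family of $k$-element sets of primes, each with product at most $n$. Then $F_h(n)\ge\pi(n)+|\mathcal L|-|\bigcup\mathcal L|$.
\end{lemma}

\pf{Lemma \ref{linear}} Take the products of the members of $\mathcal L$, together with the primes up to $n$ outside $\bigcup\mathcal L$. Such a prime divides no other element. Each of the products has $h+1$ prime factors, and every other element supplies at most one of them. \fin

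For the upper bounds, a \emph{list} is a finite multiset of prime powers with product at most $n$. A \emph{subproduct} is the product of a nonempty sublist. For $X,D\subseteq\mathbb Z^+$, call a list $T$ \emph{$(X,D)$-hard} if
\begin{itemize}
\item[(H1)] $D$ contains every entry of $T$, and every subproduct of $T$ that lies in $X$;
\item[(H2)] $T$ cannot be partitioned into at most $h$ blocks whose products lie in $D$.
\end{itemize}

\begin{lemma}\label{hard}
(a) Let $B$ contain $1$, the primes up to $n$, and $X$. If $a\in[n]\setminus B^h$, then the list of prime factors of $a$, with multiplicity, is $(X,B)$-hard.

(b) Let $A\subseteq[n]$ have property $\mathcal P_h$, and let $|A|>h$. For $a\in A$, let $T_a$ be the list of prime powers exactly dividing $a$, and let $D_a$ be the set of divisors of elements of $A\setminus\{a\}$. Then $T_a$ is $(X,D_a)$-hard for all but at most $\pi(n)+|X|$ elements $a\in A$.
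\end{lemma}

\pf{Lemma \ref{hard}} Part (a) is immediate. In (b) the products of disjoint blocks are coprime. If (H2) failed, then $a$ would divide a product of at most $h$ distinct other elements, and hence a product of exactly $h$ of them. So (H2) always holds. If (H1) fails, then a prime power or an element of $X$ divides $a$ and no other element of $A$. Each element of $X$ does this for at most one $a$. The powers of a given prime together do it for at most one $a$, the one in which that prime has the largest exponent. \fin

In our applications $|A|=F_h(n)\ge\pi(n)>h$. The first part of the next proof is a variant of the factorization argument of \cite{ps}.

\begin{lemma}\label{fixfac}
Fix $h$ and $N$, and let $U_i$ be the set of prime powers in $(iy/N,(i+1)y/N]$. For large $n$ there is a set $X$ with $|X|\ll N^{-1/h}M^2$, the implied constant being absolute, such that the following holds. Every $(X,D)$-hard list has entries $q_i\in U_i$ $(i\in S)$, for some $S\in\mathcal S_N$, with $q_iq_j\notin D$ for all $i\ne j$.
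\end{lemma}

\pf{Lemma \ref{fixfac}} Put $\rho=1/(10k)$, $\gamma=\rho/k$ and $\eta=N^{-2/h}$. Let $X$ consist of
\begin{itemize}
\item the integers up to $y^{2-\gamma}$;
\item the products $uv$ of prime powers with $\sqrt y<u\le\eta y$ and $v\le y\sqrt{y/u}$;
\item the products of two elements of the same $U_i$, for $1\le i\le N^{2-1/h}$.
\end{itemize}
The first class has $o(M^2)$ elements. In the second, the range $j\le\log(y/u)<j+1$ contributes $O(Me^{-j}\cdot Me^{j/2})$, so the total is $O(\sqrt\eta M^2)$. The third has $O(N^{-1/h}M^2)$ elements, since $|U_i|\sim M/N$.

Partition a hard list into as few blocks as possible with products in $D$, and let these products be $b_1\le\dots\le b_r$. Then $r\ge k$, and $b_1b_2>y^{2-\gamma}$ by minimality. Thus the product of any $j\ge2$ of the $b_i$ exceeds $y^{j(1-\gamma/2)}$. Since $b_1\cdots b_r\le y^k$, we get in turn
$$r=k,\qquad b_k\le y^{1+\rho/2},\qquad b_1\ge y^{1-\rho}.$$

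Every block has an entry greater than $y^{1-2\rho}$. Otherwise, arrange its entries in decreasing order and cut after the shortest initial segment with product at least $y^{1/3}$. This segment is a single entry or has product less than $y^{2/3}$, so both parts have product at most $y^{1-2\rho}$. Adding the parts to two different other blocks gives products at most $y^{2-\gamma}$, contrary to minimality.

Choose such an entry from each block, and call them $q_1\le\dots\le q_k$. The product $u$ of all the other entries is at most $y^{2k\rho}=y^{1/5}$, so $q_lu\le y^{2-\gamma}$ for every $l$. If $q_iq_j\in D$ for some $i\ne j$, take $l\notin\{i,j\}$. Then $q_iq_j$, $q_lu$ and the remaining $k-3$ entries violate (H2). Hence no $q_iq_j$ with $i\neq j$ lies in $D$, and so none lies in $X$.

From $q_1q_2^{k-1}\le y^k$ we get $q_2\le y\sqrt{y/q_1}$. Therefore $q_1>\eta y\ge y/N$, and each $q_j$ lies in some $U_i$ with $i\ge1$. If two of them lay in the same $U_i$, then $(i/N)^2\eta^{k-2}\le1$. This means $i\le N^{2-1/h}$, so their product would be in $X$. Thus the $k$ indices are distinct, and their product is at most $N^k$. \fin

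\pf{Theorem \ref{Gfix}} Fix $N$. For $1\le i\le N^k$, let $V_i$ be the set of primes in $((i-1)y/N,iy/N]$, so that $|V_i|\sim M/N$. Choose $p_i\in V_i$ uniformly and independently. Consider the pairs $\{i,j\}$ for which $p_ip_j$ is an edge of the graph of Lemma~\ref{graph}. Every member of $\mathcal S_N$ contains such a pair. Taking expectations gives
$$\tau_h(N)\le(1+o(1))\frac{N^2}{M^2}\big(G_h(n)-\pi(n)\big).$$

Conversely, take an optimal collection of $\tau_h(N)$ pairs. Let $B$ consist of $1$, the primes up to $n$, the set $X$ of Lemma~\ref{fixfac}, and the product sets $U_iU_j$ for the chosen pairs $\{i,j\}$. By Lemmas~\ref{hard}(a) and~\ref{fixfac}, $B$ is a basis. Consequently, as $n\to\infty$,
$$\frac{\tau_h(N)}{N^2}-o(1)\le\frac{G_h(n)-\pi(n)}{M^2}\le\frac{\tau_h(N)}{N^2}+O(N^{-1/h}).$$
Since $N$ is arbitrary and $M=ks$, both limits exist and satisfy the stated relations. They are positive because $\mathcal S_k$ is nonempty. \fin

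For Theorem~\ref{Ffix} we use Kahn's form of the Frankl--R\"odl--Pippenger theorem \cite[Theorem 1.2]{kahn}.

\begin{lemma}[Kahn]\label{kahn}
For every $r$ and $\delta>0$ there is a $\sigma>0$ with the following property. Let the edges of a hypergraph have size at most $r$ and carry nonnegative weights. Suppose that the total weight at each vertex is at most $1$, and that the total weight of the edges containing any two given vertices is less than $\sigma$. Then there is a matching whose size is at least $1-\delta$ times the total weight.
\end{lemma}

\pf{Theorem \ref{Ffix}} Fix $N$, and let $A$ be extremal. Take an optimal weighting in the definition of $\tau_h^*(N)$. Give each pair $\{q,q'\}$ with $q\in U_i$, $q'\in U_j$ and $i\ne j$ the weight of $\{i,j\}$. The total weight is $(\tau^*_h(N)+o(1))M^2/N^2$. By Lemmas~\ref{hard}(b) and~\ref{fixfac}, all but $\pi(n)+|X|$ elements $a\in A$ have pairs $\{q,q'\}$ of total weight at least $1$ such that $qq'$ divides $a$ and no other element of $A$. Hence
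$$F_h(n)-\pi(n)\le\big(\tau_h^*(N)/N^2+O(N^{-1/h})\big)M^2.$$

By linear programming duality there are weights $f(S)\ge0$ $(S\in\mathcal S_N)$ with sum $\tau_h^*(N)$, such that the sets containing any given pair have total weight at most $1$. Shrink the sets $V_i$ of the previous proof to a common size $Q\sim M/N$. Form a hypergraph whose vertices are the pairs of these primes. For each $S$ and each transversal $L$ of $(V_i)_{i\in S}$, let the $\binom k2$ pairs in $L$ form an edge of weight $f(S)Q^{2-k}$.

The weight at a vertex is at most $1$. The weight at two vertices is at most $1/Q$, because two pairs involve at least three primes. The total weight is $\tau_h^*(N)Q^2$. Lemma~\ref{kahn} therefore gives a linear family of at least $(1-o(1))\tau_h^*(N)Q^2$ transversals, each with product at most $n$. Only $o(M^2)$ primes are used, so Lemma~\ref{linear} gives $F_h(n)-\pi(n)\ge(\tau_h^*(N)/N^2-o(1))M^2$. Now let $N\to\infty$. \fin

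\section{Growing order}

Except in the proof of Corollary~\ref{cor}, in this section $k$ and $y$ exceed a large absolute constant. All implied constants are absolute. Note that $\eps\asymp(\log k)/k+1/\log y$.

We begin with the function $\Psi$. Given $t>0$ and $w\ge0$, let $m(w)$ be the least positive integer $m$ with $w\le t\binom{m+1}2$, and put
\begin{equation}\label{phi}
\varphi(w)=\min_{m\in\mathbb Z^+}\Big(t\,\frac{m-1}2+\frac wm\Big).
\end{equation}
For $w<0$ put $\varphi(w)=0$. Comparing consecutive values of $m$ shows that the minimum is attained at $m=m(w)$. Thus $\varphi$ is continuous and piecewise linear, it is concave on $[0,\infty)$, and for $w>0$
\begin{equation}\label{phibd}
\varphi'(w)=\frac1{m(w)}\le\sqrt{\frac tw},\qquad \sqrt{2tw}-t\le\varphi(w)\le\sqrt{2tw}.
\end{equation}
Here the derivative is taken away from the break points, and the last bound comes from $m=\lceil\sqrt{2w/t}\,\rceil$. Integrating by parts and using $1/m(w)=\sum_{m\ge m(w)}\frac1{m(m+1)}$, we find
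\begin{equation}\label{theta}
\vartheta(t)=\int_0^\infty(t+\varphi(w))e^{-w}\,dw,\qquad
\max\Big(t,\sqrt{\tfrac{\pi t}2}\Big)\le\vartheta(t)\le t+\sqrt{\tfrac{\pi t}2}.
\end{equation}

\begin{lemma}\label{psi}
(a) We have $\max(s,\frac{\pi e}4s^2)\le\Psi(s)\le\frac{\pi e}4s^2+\sqrt e\,s$, and $\Psi(s)\sim s$ as $s\to0$.

(b) Let $t$ attain the maximum defining $\Psi=\Psi(s)$, and put $\alpha=1/(s\vartheta(t))$. Then $1<\alpha\le\sqrt e$, $t\Psi=1-\log\alpha$, and
$$s\alpha\int_0^\infty\frac{m(w)+1}2e^{-w}\,dw=\Psi,\qquad s\alpha\int_0^\infty\frac w{m(w)}e^{-w}\,dw=\log\alpha.$$
\end{lemma}

\pf{Lemma \ref{psi}} The existence of the maximum and the lower bounds follow from \eqref{theta}; for the lower bounds take $t=1/s$ and $t=2/(\pi es^2)$. For every $x>1$ we have $1+\log(s\vartheta)\le sx\vartheta-\log x$, so
$$\Psi(s)\le\sup_{t>0}\Big(sx+sx\sqrt{\frac\pi{2t}}-\frac{\log x}t\Big)=sx+\frac{\pi s^2x^2}{8\log x}.$$
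Taking $x=\sqrt e$, or $x$ close to $1$, proves (a).

At a maximum, $t\vartheta'/\vartheta=1+\log(s\vartheta)=t\Psi$. Hence $t\Psi=1-\log\alpha$ and $\Psi=s\alpha\vartheta'$. Also
$$\vartheta'(t)=1+\frac12\sum_{m\ge1}e^{-tm(m+1)/2}=\int_0^\infty\frac{m(w)+1}2e^{-w}\,dw,$$
which gives the first integral. The second follows from \eqref{theta}, since
\begin{equation}\label{split}
t+\varphi(w)=t\,\frac{m(w)+1}2+\frac w{m(w)}.
\end{equation}
Finally, $0<w/m(w)\le t(m(w)+1)/2$ for $w>0$. Thus $0<\log\alpha\le t\Psi=1-\log\alpha$. \fin

From now on $t$ and $\alpha$ are as in Lemma~\ref{psi}(b), and $\vartheta=\vartheta(t)$. In particular,
\begin{equation}\label{sizes}
\tfrac12\le t\Psi\le1,\qquad \alpha M\vartheta=k,\qquad t+\sqrt t\ll k/M.
\end{equation}

Let $Y$ be a parameter with $y/2\le Y\le13y$, and write $w(v)=\log(Y/v)$. An \emph{atom} is a prime power, a positive integer up to $Y^{3/4}$, or a product of two prime powers that are both at most $\sqrt Y$.

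\begin{lemma}\label{count}
For $w\ge0$, the number of primes up to $Ye^{-w}$ and the number of atoms up to $Ye^{-w}$ are both
$$\frac YyMe^{-w}+O\Big(\frac{Me^{-w/10}}{\log y}\Big).$$
If $g$ is nondecreasing and $0\le g(w)\le H(1+w)^2$ on $[0,\infty)$, then, summing over primes or over atoms,
$$\sum_{v\le Y}g(w(v))=\frac YyM\int_0^\infty g(w)e^{-w}\,dw+O\Big(\frac{HM}{\log y}\Big).$$
\end{lemma}

\pf{Lemma \ref{count}} For primes, use $\pi(x)=x/\log x+O(x/\log^2x)$ when $w\le\frac12\log Y$, and the trivial bound otherwise. There are no atoms to count if $w>\log Y$. For $w\le\log Y$ the error term is $\gg Y^{0.9}/\log^2Y$, so it absorbs the higher prime powers and the integers up to $Y^{3/4}$. In an atom of the third kind the smaller factor is at most $\sqrt Ye^{-w/2}$. There are $O(\sqrt Ye^{-w/4}/\log Y)$ choices for this factor and $O(\sqrt Y/\log Y)$ for the other. This proves the first statement, and the second follows by partial summation. \fin

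The following lemma takes the place of Lemma~\ref{fixfac}.

\begin{lemma}\label{growfac}
Let $y\le Y\le ey$ and $W=100\log k$. There is a set $X$ with $|X|\ll M/\log y+s^2/k^3$ such that every $(X,D)$-hard list has disjoint sublists whose products $v_1,\dots,v_l$ are atoms satisfying
$$0<w(v_i)\le W,\qquad v_iv_j\notin D\quad(i\ne j),\qquad\sum_{i=1}^lw(v_i)\ge k\log(Y/y)-W.$$
\end{lemma}

\pf{Lemma \ref{growfac}} Let $X$ contain the $O(M/\log y)$ atoms up to $Y$ that are not prime. If $W\le\log Y$, include also the integers up to $Y^{1.6}$, and the products $uv$ of atoms with $w(u)>W$ and $w(v)\ge-w(u)/20$. In this case $k^5\le Y^{1/20}$, so the number of added elements is
$$\ll Y^{1.6}+\sum_{j\ge W-1}Me^{-j/10}\cdot Me^{j/20}\ll M^2/k^5=s^2/k^3.$$

We first group the entries of a hard list into atoms. Entries above $\sqrt Y$ stay alone, and entries in $(Y^{1/4},Y^{1/2}]$ are paired. The unpaired one, if any, and then the entries up to $Y^{1/4}$ are multiplied in turn, a group being closed as soon as its product exceeds $\sqrt Y$. The resulting atoms lie in $D$ by (H1), and all but at most one exceed $\sqrt Y$.

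Partition these atoms into as few blocks as possible with products in $D$, say $b_1\le\dots\le b_r$. Then $r\ge k$ and $b_ib_j\notin D$ for $i\ne j$. Moreover,
\begin{equation}\label{deficit}
\sum_{i=1}^rw(b_i)\ge k\log Y-\log n=k\log(Y/y)\ge0.
\end{equation}

We claim that $w(b_1)\le W$. Suppose not. Then $W<\log Y$. We have $w(b_4)\ge-w(b_1)/20$, as otherwise the sum in \eqref{deficit} would be less than $(3-\frac{k-3}{20})w(b_1)<0$. So the first four blocks have products at most $Y^{1.05}$.

If one of these four contains two atoms above $\sqrt Y$, then it has at most three atoms, each at most $Y^{0.55}$. Moving them to different blocks among the other three gives products at most $Y^{1.6}$, contrary to minimality. Hence the first block has at most two atoms, and at least two of the next three blocks are single atoms. Move the atoms $u$ of the first block to different single atoms $v$ among these. Since $w(u)\ge w(b_1)$, each new product $uv$ lies in $X$. This again contradicts minimality, and the claim follows.

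A block with product below $Y$ cannot contain two atoms above $\sqrt Y$. So all such blocks, with at most one exception, are single atoms. Take these atoms as the $v_i$. The last assertion of the lemma follows from \eqref{deficit} and the claim. \fin

For the lower bound we need an independent set that is well distributed among primes of different sizes. We get it from a random version of the Motzkin--Straus symmetrization \cite{ms}. The random step is of the kind used in dependent rounding \cite{sri}.

\begin{lemma}\label{merge}
For every finite simple graph on a set $V$ there are random nonnegative integers $z_v$ $(v\in V)$ with sum $|V|$, such that $\{v:z_v>0\}$ is always an independent set and the following hold. We have $\E z_v=1$ for every $v$. The expectation of $\sum_v\binom{z_v}2$ is the number of edges. For every $g:V\to[0,\infty)$,
$$\E\Big(\sum_v(z_v-1)g(v)\Big)^2\le\sum_vg(v)^2\deg v.$$
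\end{lemma}

\pf{Lemma \ref{merge}} Start with all $z_v=1$. While some edge $uv$ has $z_u,z_v>0$, replace $(z_u,z_v)$ by $(z_u+z_v,0)$ with probability $z_u/(z_u+z_v)$, and by $(0,z_u+z_v)$ otherwise. The process stops after at most $|V|$ steps, and each $z_v$ is a martingale.

The product $z_v(z_v+\sum_{u\sim v}z_u)$ is also a martingale. Indeed, a step involving $v$ leaves the second factor unchanged, and any other step leaves the first unchanged. The product starts at $1+\deg v$ and ends at $z_v^2$, so $\E z_v^2=1+\deg v$. For $u\ne v$, a step on the edge $uv$ makes $z_uz_v$ zero, and any other step preserves its conditional expectation. So $\E z_uz_v\le1$. Thus $z_v$ has variance $\deg v$ and all covariances are nonpositive, which proves the lemma. \fin

\pf{Theorem \ref{Ggrow}} \emph{The upper bound.} Put $Y=\alpha e^\kappa y$, where $\kappa=C_1\eps$ for a large absolute constant $C_1$. We may assume $\kappa\le1/2$, so that $y\le Y\le ey$. Arrange the atoms $v$ with $0<w(v)\le W$ in increasing order, and cut them into consecutive classes $L_1,\dots,L_r$ as follows. If $v$ is the first atom of $L_j$, put $w_j=w(v)$ and $m_j=m(w_j)$, and let $L_j$ have $m_j$ elements. The last class may be shorter.

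For $j<r$ and $u\in L_j$ we have $w_{j+1}\le w(u)$ and $m_{j+1}\le m(w(u))\le|L_j|$. Hence
$$w_{j+1}\le\sum_{u\in L_j}\frac{w(u)}{m(w(u))},\qquad\binom{m_{j+1}+1}2\le\sum_{u\in L_j}\frac{m(w(u))+1}2.$$
For the first class, $w_1\le W$ and $\binom{m_1+1}2\le1+3\binom{m_1}2\le1+3W/t$. The functions $t+\varphi(w)$ and $t(m(w)+1)/2$ are nondecreasing and $O((1+w)k/M)$. By \eqref{split} their difference is $w/m(w)$. So Lemmas~\ref{psi} and~\ref{count} and \eqref{sizes} give
\begin{equation}\label{classes}
\sum_jw_j\le ke^\kappa\log\alpha+O(\eps k),\qquad\sum_j\binom{m_j+1}2\le\big(e^\kappa+O(\eps)\big)k\Psi,
\end{equation}
with implied constants independent of $C_1$. Since $\log\alpha\le1/2$, we have $\kappa-(e^\kappa-1)\log\alpha\ge\kappa/4$. For large $C_1$ it follows that
\begin{equation}\label{small}
\sum_jw_j<k\log(Y/y)-W.
\end{equation}

Let $B$ consist of $1$, the primes up to $n$, the set $X$ of Lemma~\ref{growfac}, and all products of two not necessarily distinct atoms from the same class. If $B$ were not a basis, Lemmas~\ref{hard}(a) and~\ref{growfac} would give atoms $v_i$ in distinct classes with $\sum w(v_i)\ge k\log(Y/y)-W$. This contradicts \eqref{small}. By Lemma~\ref{psi}(a) we have $1+|X|\ll\eps k\Psi$, so \eqref{classes} yields $|B|\le\pi(n)+(1+O(\eps))k\Psi$.

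\smallskip
\emph{The lower bound.} Take the graph of Lemma~\ref{graph}, and add a loop at every loopless vertex with more than $\log y$ neighbours. This multiplies the number of edges by at most $1+2/\log y$. Let the new graph have $E$ edges, of which $\ell$ are loops. By \eqref{sizes} it suffices to prove
\begin{equation}\label{goal}
tE\ge kt\Psi-O(\eps k).
\end{equation}

Let $p_0$ be the least prime without a loop. It has at most $\log y$ neighbours. Put $x_p=\log(\alpha y/p)$, and let $V^*$ be the set of primes $p<p_0$ with $x_p\ge-2$ that are not adjacent to $p_0$. For a large absolute constant $K$, define
$$\lambda(x)=\sqrt{2t}\,\big(|x|^{1/2}+K|x|^{1/3}\big).$$
In the simple graph induced on $V^*$, repeatedly delete a vertex $p$ whose current degree exceeds $\lambda(x_p)/t$. We are left with a graph on a set $V$ in which $t\deg p\le\lambda(x_p)$ for all $p$. Apply Lemma~\ref{merge} to this graph, and put
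$$I=\{p\in V:z_p>0\},\qquad\Lambda=t\ell+\sum_{p\in V^*\setminus V}\lambda(x_p)+t\sum_{p\in V}\binom{z_p}2.$$
Then $\E\Lambda\le tE$. By \eqref{phi},
\begin{equation}\label{key}
t\binom{z_p}2\ge z_p\varphi(x)-x\qquad(p\in I,\ x\ge0).
\end{equation}

We shall use \eqref{key} with $x=x_p+\delta$, where the shift $\delta$ depends on $I$. To control all shifts at once, let $J=\min(k,\lfloor\log y\rfloor)$ and
$$Z_j=\sum_{p\in V}(z_p-1)\varphi\Big(x_p+\frac jJ\Big),\qquad\Delta_j=Z_j-Z_{j-\operatorname{sgn}j},$$
$$\Xi=\frac{Z_0^2}k+\frac{2J^2}k\sum_{1\le|i|\le2J}\frac{\Delta_i^2}{|i|}.$$
We prove that every outcome satisfies
\begin{equation}\label{outcome}
\Lambda\ge kt\Psi+Z_0-\Xi-O(\eps k),
\end{equation}
and then that $\E\Xi\ll\log k$. Since $\E Z_0=0$, this gives \eqref{goal}.

\emph{Case 1: $|I|<k$ and $p_0>e^2\alpha y$.} As $e^2-e>4$, at least $4\alpha M$ primes of $V^*$ have $x_p\le-1$. Each of them has a loop and satisfies $\lambda(x_p)\ge\sqrt{2t}\ge\varphi(1)$. Summing \eqref{key} with $x=1$ gives $t\sum\binom{z_p}2\ge|V|\varphi(1)-k$. By Jensen's inequality and \eqref{theta}, $t+\varphi(1)\ge\vartheta$. Therefore $\Lambda\ge4\alpha M\vartheta-k=3k$. As $Z_0-Z_0^2/k\le k/4$, this proves \eqref{outcome}.

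\emph{Case 2: $|I|\ge k$ or $p_0\le e^2\alpha y$.} Let $b$ be the $k$th smallest element of $I$ if $|I|\ge k$, and let $b=p_0$ otherwise. Then $b\le\min(p_0,e^2\alpha y)$. Take the elements of $I$ below $b$, and complete them to $k$ primes with copies of $b$. No two of these $k$ primes form an edge, so their product exceeds $n$. That is,
\begin{equation}\label{indep}
\sum_{p\in I,\ p<b}\log(b/p)<k\log(b/y).
\end{equation}
In particular $b>y$. Put $j=\lfloor J\log(b/(\alpha y))\rfloor$, $\delta=j/J$ and $Y=\alpha e^\delta y$. Then $-0.6\le\delta\le2$ and $be^{-1/J}\le Y\le b$.

Sum \eqref{key} with $x=x_p+\delta=\log(Y/p)$ over the $p\in I$ below $Y$. By \eqref{indep},
\begin{equation}\label{A}
t\sum_{p\in V}\binom{z_p}2\ge\sum_{p\in V}\varphi(x_p+\delta)+Z_j-k(\log\alpha+\delta)-\frac kJ.
\end{equation}
All primes below $Y$ have loops, and all but at most $\log y$ of them lie in $V^*$. Each missing prime has $\varphi(x_p+\delta)\ll\sqrt{t\log y}$. Hence Lemma~\ref{count}, \eqref{theta} and \eqref{sizes} give
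\begin{equation}\label{B}
t\ell+\sum_{p\in V^*}\varphi(x_p+\delta)\ge ke^\delta-O(k/\log y).
\end{equation}
For the deleted primes, \eqref{phibd} gives
$$\varphi(x_p+\delta)-\lambda(x_p)\le\sqrt{2t}\,\big(|\delta|^{1/2}-K|x_p|^{1/3}\big).$$
The right side is positive only if $|x_p|<K^{-3}|\delta|^{3/2}$. This holds for $O(MK^{-3}|\delta|^{3/2}+M/\log y)$ primes. Since $M\sqrt t\ll k$, we can fix $K$ so that
\begin{equation}\label{Cc}
\sum_{p\in V^*\setminus V}\big(\lambda(x_p)-\varphi(x_p+\delta)\big)\ge-\frac{k\delta^2}8-O(k/\log y).
\end{equation}
Add \eqref{A}, \eqref{B} and \eqref{Cc}. Using $1-\log\alpha=t\Psi$ and $e^\delta-1-\delta\ge\delta^2/4$, we obtain
$$\Lambda\ge kt\Psi+\frac{k\delta^2}8+Z_j-O(\eps k).$$
Finally,
$$|\Delta_i|\le\frac{k|i|}{8J^2}+\frac{2J^2\Delta_i^2}{k|i|}.$$
Summing over the nonzero $i$ from $0$ to $j$ gives $Z_j\ge Z_0-k\delta^2/8-\Xi$. This proves \eqref{outcome}.

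It remains to estimate $\E\Xi$. For an integer $l\ge-2J$, let $V_l=\{p\in V:\lfloor Jx_p\rfloor=l\}$ and $r=1+|l|$. Lemma~\ref{count} with $Y=e^2\alpha y$ gives $|V_l|\ll(M/J)e^{-r/(10J)}$, because $J\le\log y$. On $V_l$ we have $|x_p|\le r/J$, so the bound on the degrees yields
\begin{equation}\label{degs}
\sum_{p\in V_l}t\deg p\ll\frac kJ\,\omega\Big(\frac rJ\Big),\qquad\text{where }\ \omega(x)=x^{1/3}e^{-x/20}.
\end{equation}
By Lemma~\ref{merge} and \eqref{phibd},
$$\E Z_0^2\le2\sum_{p\in V}|x_p|\,t\deg p\ll\frac kJ\sum_{r\ge1}\frac rJ\,\omega\Big(\frac rJ\Big)\ll k.$$
Next, $\Delta_i=\pm\sum_p(z_p-1)g_i(p)$ with $g_i\ge0$. For $p\in V_l$, the number $g_i(p)$ is the increment of $\varphi$ over an interval of length $1/J$ inside $[\frac{l+i-1}J,\frac{l+i+2}J]$. The bound on $\varphi'$ gives $g_i(p)^2\ll t/(J(1+|l+i|))$. Also
$$\sum_{i\ne0}\frac1{|i|(1+|l+i|)}\ll\frac{\log(1+r)}r.$$
Hence Lemma~\ref{merge} and \eqref{degs} give
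$$\E\Xi\ll1+\sum_{r\ge1}\omega\Big(\frac rJ\Big)\frac{\log(1+r)}r\ll\log J\le\log k.$$
This completes the proof. \fin

\pf{Corollary \ref{cor}} For (i), fix a large $h$ and let $n\to\infty$ in Theorem~\ref{Ggrow}. For (ii) it suffices to consider sequences on which $h$ is constant or tends to infinity. In the first case use Theorem~\ref{Gfix} and Lemma~\ref{psi}(a), and in the second use Theorem~\ref{Ggrow} and (i).

When $y$ is large, (iii) follows from (ii), since $c_h\asymp h$ and $\Psi(s)\asymp s+s^2$. When $y\ge2$ is bounded, $h(s+s^2)\asymp1$ and $1\le G_h(n)-\pi(n)\le y^2$. To see the last bound, take a shortest factorization of $a\le n$ into primes and integers up to $y^2$. Any two of its factors have product greater than $y^2$, so it has fewer than $k$ factors. \fin

\pf{Theorem \ref{Fgrow}} \emph{The upper bounds.} Let $A$ be extremal and put $Y=ey$. By Lemma~\ref{count}, summing over the atoms up to $Y$,
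\begin{equation}\label{moments}
\sum_vw(v)=(1+O(\eps))eks,\qquad\sum_vw(v)^2\ll ks.
\end{equation}

For (i), take $X$ from Lemma~\ref{growfac}. As $s\ge h$, we have $|X|\ll\eps s^2$. Let $A'$ be the set of $a\in A$ for which $T_a$ is $(X,D_a)$-hard. For $a\in A'$, let $R_a$ be the set of atoms given by Lemma~\ref{growfac}. These are pairwise coprime, hence distinct, and $\sum_{v\in R_a}w(v)\ge k-W$. If distinct atoms $u,v$ belonged to both $R_a$ and $R_b$ with $a\ne b$, then $uv\mid b$, contrary to $uv\notin D_a$. So, summing over ordered pairs,
$$|A'|(k-W)(k-2W)\le\sum_{a\in A'}\ \sum_{\substack{u,v\in R_a\\u\ne v}}w(u)w(v)\le\Big(\sum_vw(v)\Big)^2.$$
By \eqref{moments} and Lemma~\ref{hard}(b), $|A|\le\pi(n)+(1+O(\eps))e^2s^2$.

For (ii), define $A'$ in the same way with $X=\emptyset$, so that $|A|\le\pi(n)+|A'|$. For $a\in A'$, remove from $T_a$, as long as possible, blocks whose product lies in $D_a$ and is at least $Y$. Counting the remaining entries as singletons, we have at least $k$ blocks. As in \eqref{deficit}, the remaining entries below $Y$ satisfy $\sum w(v)\ge k$. Those below $Y^{1/3}$ contribute at most $Y^{1/3}\log Y\ll\eps k$, because $k^2\ge ks=M$.

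Let $R_a$ be the set of remaining entries in $[Y^{1/3},Y)$. For $a\ne b$ we have $|R_a\cap R_b|\le2$, since three common entries would form a removable block. If $v$ lies in $r_v$ of the sets $R_a$, then $\sum_vr_v(r_v-1)\le2|A'|^2$. By the Cauchy--Schwarz inequality and \eqref{moments},
\begin{align*}
(1-O(\eps))k|A'|\le\sum_vr_vw(v)&\le\sum_vw(v)+\sum_{v:\,r_v\ge1}(r_v-1)w(v)\\
&\le(1+O(\eps))eks+O\big(|A'|\sqrt{ks}\big).
\end{align*}
This gives the upper bound in (ii).

\smallskip
\emph{The lower bounds.} Let $p_j$ be the $j$th prime, and put
$$q_0=\frac y{(k!)^{1/k}\log(3y)}=(1-O(\eps))es.$$
Note that $q_0\le es$. For a positive integer $q\le q_0$ and $1\le i\le k$, let $Q_i=\{p_{(i-1)q+1},\dots,p_{iq}\}$. Since $kq\le eM<\pi(3y)$, these primes are less than $3y$. The bound $\pi(x)>x/\log x$ for $x\ge17$ (see \cite{rs}) then gives $p_j\le j\log(3y)$ for $j\le kq$. So every transversal of $Q_1,\dots,Q_k$ has product at most $k!\,(q\log(3y))^k\le n$.

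In case (i) we have $2s^2\ge M$, so $\log q_0\gg\log y$. By the prime number theorem with its usual error term, we can take $q=(1-O(\eps))es$ to be prime. Then $q>k$. We use the standard finite field construction, as in \cite{ps}. Identify each $Q_i$ with $\mathbb F_q$, and for $u,v\in\mathbb F_q$ take the transversal that picks $ui+v$ from $Q_i$. These $q^2$ transversals form a linear family. Lemma~\ref{linear} gives $F_h(n)\ge\pi(n)+q^2-kq$, as required.

In case (ii) take $q=\lfloor q_0\rfloor$. There is nothing to prove if $q=0$. Let $A$ consist of the products of $q$ disjoint transversals, the squares of $p_1,\dots,p_{kq}$, and the other primes up to $n$. The squares are at most $9y^2\le n$. If $p^2\in A$, then exactly one other element is divisible by $p$, and that element is squarefree. The products and the primes are treated as in Lemma~\ref{linear}. So $A$ has property $\mathcal P_h$, and $|A|=\pi(n)+q$.

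The estimate for $d_h$ follows from (i) on letting $n\to\infty$. \fin

\section{Questions}

Theorems~\ref{Gfix} and~\ref{Ffix} express $c_h$ and $d_h$ through an integer program and its linear relaxation. The two constants agree for $h=2$, while $c_h/d_h\to\infty$.

\begin{problem}
Do $c_3$ and $d_3$ have closed forms? Is $c_h>d_h$ for every $h\ge3$?
\end{problem}

\begin{problem}
Does $(c_h-\frac{\pi e}4h)/\log h$ tend to a positive limit?
\end{problem}

By Theorem~\ref{Fgrow}, for large $h$ the difference $F_h(n)-\pi(n)$ has order $h$ when $s/h$ is a small constant, and order $h^2$ when $s/h$ is a large constant.

\begin{problem}
How does $F_h(n)-\pi(n)$ behave when $h\to\infty$ and $s/h$ tends to a given positive constant?
\end{problem}

\end{document}
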